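\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theo}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{corol}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\medskip\refstepcounter{para}\noindent\textbf{\thepara}\quad}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
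\newcommand{\HH}{\mathrm H}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Integral cohomology and motives of the generalized Deligne-Lusztig varieties of finite unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\parbox{15cm}{\small\textbf{Abstract}: \it Muller computed the $\Ql$-cohomology of the closed Bruhat-Tits strata of Vollaard and Wedhorn. Such a stratum is the generalized Deligne-Lusztig variety $X_I(\id)$ of one particular maximal parabolic subgroup of an odd unitary group. We treat every parabolic subgroup of every finite unitary group, with integral coefficients. After inverting the characteristic $p$, the Chow motive of $X_I(\id)$ is a direct summand of a sum of Tate twists of the motive of a supersingular elliptic curve. Hence, for every prime $\ell\neq p$, the $\ZZ_\ell$-cohomology is torsion-free, the Frobenius acts by $(-q)^i$ in degree $i$, and the integral Tate conjecture holds over $\overline{\FF}_p$. The same is true for the smooth compactifications of all the classical Deligne-Lusztig varieties of unitary groups. For every maximal parabolic subgroup, we give the representations in the cohomology in closed form.}
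\end{center}

\tableofcontents
\newpage

\noindent The reduced locus of the unramified unitary Rapoport-Zink space of signature $(1,m-1)$ is a union of smooth projective varieties, the closed Bruhat-Tits strata of Vollaard and Wedhorn \cite{VW}. Questions about the cohomology or the algebraic cycles of this space therefore lead to the same questions for a single stratum. In \cite{Mu1}, Muller determined the cohomology of a stratum with coefficients in $\Ql$. He showed that the Frobenius is a scalar in each degree, and he listed the unipotent representations which occur. Cheng \cite{Ch} studied these varieties as Fano schemes of hermitian hypersurfaces and computed their Betti numbers, and Li and Zhang \cite[5.3]{LZ} proved the rational Tate conjecture for them. These works rely on a stratification by Coxeter varieties, which is a special feature of this family.

The strata belong to a much larger family. Let $q$ be a power of a prime $p$, let $\FF$ be an algebraic closure of $\FF_q$, and let $F$ be the Frobenius morphism of $\mathbf G=\mathrm{GL}_n$ with fixed points $G=\mathrm U_n(q)$. Let $\mathbf S=\{s_1,\ldots,s_{n-1}\}$ be the set of simple reflections of $\mathbf W=\mathfrak S_n$. To $I\subset\mathbf S$ and $w\in\mathbf W$ one attaches the generalized Deligne-Lusztig variety
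$$X_I(w)=\{g\mathbf P_I\in\mathbf G/\mathbf P_I \mid g^{-1}F(g)\in\mathbf P_IwF(\mathbf P_I)\}.$$
The varieties $X_I(\id)$ are smooth and projective. Muller's theorem is the case $n=2d+1$ and $I=\mathbf S\setminus\{s_{d+1}\}$.

The general results known to us have coefficients of characteristic zero. Lusztig expressed the intersection cohomology of the closures $\overline{X_\emptyset(w)}$ through characters of Hecke algebras \cite[3.8]{Lu84}. The principal series part of the cohomology of their Demazure resolutions is spanned by algebraic cycles, see \cite{Lu98} and \cite[3.4]{DMR}. For $\mathrm{GL}_n(q)$ this is the whole cohomology (see also \cite{Or}), but for $\mathrm U_n(q)$ it is not. We refer to \cite{Ba} for the present knowledge of divisors. These results do not control the torsion in the cohomology, nor the cycles of arbitrary codimension in the other Harish-Chandra series. Our main theorem settles both questions for unitary groups, away from $p$.

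In the statement, $E$ is a supersingular elliptic curve over $\FF$ and $\LL$ is the Lefschetz motive. The unipotent representation of $G$ labelled by a partition $\lambda$ is $\rho_\lambda$, with $\rho_{(n)}$ trivial. Square brackets denote Gaussian binomial coefficients.

\begin{theo}
Let $n\geq1$, let $I$ be any subset of $\mathbf S$, and let $X=X_I(\id)$, viewed over $\FF$, have Betti numbers $b_i$. Let $\ell$ be any prime different from $p$.
\begin{enumerate}[label=\upshape(\arabic*),topsep=2pt]
\item The Chow motive of $X$ with coefficients in $\ZZ[1/p]$ is a direct sum $\bigoplus_i h^i(X)$, where $h^{2j}(X)\simeq(\LL^j)^{\oplus b_{2j}}$ and $h^{2j+1}(X)$ is a direct summand of a sum of copies of $h^1(E)\otimes\LL^j$.
\item The $\ZZ_\ell$-module $\HH^i(X,\ZZ_\ell)$ is free, and $F^2$ acts on it as the scalar $(-q)^i$.
\item The cycle class map $\CH^j(X)\otimes\ZZ_\ell\to\HH^{2j}(X,\ZZ_\ell(j))$ is surjective, and
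$$\CH^j(X)[1/p]\simeq\ZZ[1/p]^{\,b_{2j}}\oplus(\QQ/\ZZ[1/p])^{\,b_{2j-1}}.$$
\item The graded multiplicity of $\rho_\lambda$ in $\HH^\bullet(X,\Ql)$ is the Hecke character value of \ref{hecke} Proposition. If $I=\mathbf S\setminus\{s_r\}$ or $I=\mathbf S\setminus\{s_{n-r}\}$ with $2r\leq n$, then
$$\sum_i\HH^i(X,\Ql)\,v^i=\sum_{j=0}^r v^{j(n-2r)}\qbin{n-r-j}{r-j}_{v^2}\rho_{(n-j,j)}.$$
\end{enumerate}
Points {\upshape(1)} to {\upshape(3)} also hold for every closure $\overline{X_I(w)}$ which is smooth, and for every Demazure compactification of $X_\emptyset(w)$.
\end{theo}

\noindent Muller's theorem is recovered from (2) and (4) when $n=2r+1$. To our knowledge, the integral statements are new already in that case. They hold even when $\ell$ divides $|G|$, and (1) becomes false if $p$ is not inverted. Point (4) is of a different nature, since it is an evaluation of Lusztig's formula. For non-maximal $I$ we do not obtain a cancellation-free expression for the multiplicities.

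We prove that the motives of all the $X_I(w)$, projective or not, lie in the thick subcategory generated by $E$. Section 2 studies this subcategory. Section 3 reduces the problem to one variety for each partition $\lambda$ of $n$. When $\lambda$ has a repeated part, this variety comes from a smaller unitary group. Otherwise, in section 4, we cut its motive with the progenerator of Dudas and Malle \cite{DM18}. The resulting pieces either come from smaller groups or vanish, unless $\lambda$ is a staircase. In that last case, the remaining piece is a quadratic Gauss sum. Section 5 concludes.

\medskip
\noindent Throughout, varieties are reduced and are considered over $\FF$. We allow $p=2$.

\section{Generalized Deligne-Lusztig varieties and chains of flags}

\para\label{notations}Let $V=\FF^n$ with the pairing $\beta(x,y)=\sum_i x_iy_{n+1-i}^q$. For $g\in\End(V)$, define $g^*$ by $\beta(g^*x,y)=\beta(x,gy)$. The entries of $g^*$ are the $q$-th powers of those of $g$, in a different order. The map $g\mapsto g^*$ is additive, it reverses products, and $\tr(g^*)=\tr(g)^q$. We take $F(g)=(g^*)^{-1}$. Then $F^2$ is the split Frobenius, with fixed points $\mathrm{GL}_n(q^2)$. Both will be needed, so we let $\Phi$ denote either $F$ or $F^2$.

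For a composition $\alpha=(\alpha_1,\alpha_2,\ldots)$ of $n$, let $\cP_\alpha$ be the variety of flags $\cF=(V_k)$ with $\dim V_k/V_{k-1}=\alpha_k$. Let $\cB$ be the variety of complete flags. The map $F$ acts on subspaces by $W\mapsto W^\perp=\{x\mid\beta(x,W)=0\}$. Thus $\Phi$ induces a finite universal homeomorphism $\cP_\alpha\to\cP_{\Phi\alpha}$, where $F\alpha$ is the reverse of $\alpha$ and $F^2\alpha=\alpha$. The generalized Deligne-Lusztig varieties of $(\mathbf G,\Phi)$ are the varieties
$$X(O)=\{\cF\in\cP_\alpha\mid(\cF,\Phi\cF)\in O\},$$
where $O$ is a $\mathbf G$-orbit in $\cP_\alpha\times\cP_{\Phi\alpha}$.

\para\label{chains}Two flags are \textbf{incident} if their members together form a flag. The incident pairs make up the closed orbit of $\cP_\alpha\times\cP_\gamma$. A \textbf{chain} is a sequence $\underline\alpha=(\alpha^0,\ldots,\alpha^m)$ of compositions of $n$, with $m\geq0$. We put
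$$Z(\underline\alpha)=\Big\{(\cF_0,\ldots,\cF_m)\in\prod_i\cP_{\alpha^i}\ \Big|\ \cF_{i-1}\text{ and }\cF_i\text{ are incident for all }i\Big\}.$$
This is an iterated flag bundle. The chain is \textbf{closed} if $\alpha^m=\Phi\alpha^0$. In that case, its \textbf{chain variety} is
$$Y(\underline\alpha)=\{(\cF_0,\ldots,\cF_m)\in Z(\underline\alpha)\mid\cF_m=\Phi\cF_0\}.$$
It is projective and $\mathbf G^\Phi$ acts on it. It is smooth, because the last projection of $Z(\underline\alpha)$ is smooth and $\Phi$ has zero differential. For $m=1$ we obtain the varieties $X_I(\id)$. Chains which alternate between complete flags and flags with one missing member give the Demazure compactifications of \cite[9.10]{DL}.

For $0\leq i\leq m$, the \textbf{rotation}
$$(\cF_0,\ldots,\cF_m)\mapsto(\cF_i,\ldots,\cF_m,\Phi\cF_1,\ldots,\Phi\cF_i)$$
is a $\mathbf G^\Phi$-equivariant bijection onto another chain variety, hence a finite universal homeomorphism. This device goes back to \cite[1.6]{DL}.

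\para\label{partitions}We write $\lambda'$ for the transpose of a partition $\lambda$, and $\unrhd$ for the dominance order. We write $\alpha^+$ for the partition obtained by sorting a composition $\alpha$. A partition is \textbf{strict} if its parts are distinct.

\begin{lem}
If $\lambda$ and $\nu$ are strict partitions of $n$, then $\lambda\unrhd\nu'$.
\end{lem}

\begin{proof}
The partition $\mu=\nu'$ satisfies $\mu_i-\mu_{i+1}\leq1$ for all $i$. So if $\lambda_i<\mu_i$ for some $i$, then $\lambda_j\leq\mu_j$ for all $j\geq i$. The partial sums of $\lambda-\mu$ therefore increase weakly and then decrease weakly to $0$. Hence they are nonnegative.
\end{proof}

\section{Elementary motives}

\para\label{motives}Let $\Lambda=\ZZ[1/p,\zeta]$, where $\zeta$ is a primitive $p$-th root of unity. For a variety $X$, let $\mathrm{DM}(X)$ be the triangulated category of cdh-motives over $X$ with coefficients in $\Lambda$. By \cite{CD}, these categories satisfy the six functor formalism and are invariant under finite universal homeomorphisms. We put $M(X)=a_!\Lambda\in\mathrm{DM}(\FF)$, where $a$ is the structure map. We write $M\sim M'$ if two objects are isomorphic up to a Tate twist and a shift. The following facts are standard.
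\begin{enumerate}[label=(\alph*),topsep=2pt]
\item We have $M(X\times X')=M(X)\otimes M(X')$. A closed subvariety $X'\subset X$ gives a distinguished triangle $M(X\setminus X')\to M(X)\to M(X')$.
\item If $\pi$ is an \textbf{affine fibration}, that is a Zariski locally trivial fibration in affine spaces, then $\pi_!\Lambda\sim\Lambda$. This applies to torsors under connected unipotent groups. If $\pi$ is a flag bundle, then $\pi_!\Lambda$ is a direct sum of objects $\sim\Lambda$.
\item If a finite group $\Gamma$ acts on $X$, an idempotent $e\in\Lambda[\Gamma]$ defines a summand $eM(X)$, compatibly with the triangles in (a). If $\Gamma$ is a $p$-group and $\pi$ is a $\Gamma$-torsor, transfers identify the invariant summand of $\pi_!\Lambda$ with $\Lambda$.
\item Chow motives form a full subcategory of $\mathrm{DM}(\FF)$, and $M(X)=h(X)$ if $X$ is smooth and projective. For Chow motives $M,M'$ and $i>0$, we have $\Hom(M,M'[i])=0$.
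\end{enumerate}
We denote by $\langle\cdots\rangle$ the smallest triangulated subcategory which contains the given objects and is stable under direct summands and Tate twists.

\begin{defi}
An object of $\mathrm{DM}(\FF)$ is \textbf{elementary} if it belongs to $\langle\Lambda,h^1(E)\rangle$. A variety $X$ is elementary if $M(X)$ is.
\end{defi}

\para\label{curves}The first point of the next lemma shows that a tensor product of elementary objects is elementary.

\begin{lem}
The following hold for Chow motives with coefficients in $\ZZ[1/p]$.
\begin{enumerate}[label=\upshape(\arabic*),topsep=2pt]
\item We have $h^1(E)^{\otimes2}\simeq\LL^{\oplus4}$.
\item If a smooth projective curve $C$ has supersingular Jacobian $J$, then $h^1(C)$ is a direct summand of a sum of copies of $h^1(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\Hom(\LL,h^1(E)^{\otimes2})=\End(E)[1/p]$. Up to sign, the intersection form on this group is the trace form of a maximal order in the quaternion algebra ramified at $p$ and $\infty$. Its discriminant $p^2$ is a unit. Hence $h^1(E)^{\otimes2}\simeq\LL^{\oplus4}\oplus t$, where $t$ has no cohomology. Motives of products of curves are finite dimensional \cite{Ki}, so $t$ vanishes rationally. The identity of $t$ is therefore a torsion element of the summand $\CH^2(h^1(E)^{\otimes4})$ of $\CH^2(E^4)[1/p]$.

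By the Merkurjev-Suslin theorem, Bloch's map embeds the $\ell$-primary torsion of $\CH^2$ into $\HH^3(-,\QQ_\ell/\ZZ_\ell(2))$ for $\ell\neq p$, compatibly with correspondences (see \cite{Bl} and \cite{CSS}). This last group vanishes for $h^1(E)^{\otimes4}$. Thus $t=0$.

(2) Morphisms between the motives $h^1$ of curves are the homomorphisms between their Jacobians. For supersingular abelian varieties $A,B$ over $\FF$ and $\ell\neq p$, Tate's theorem gives $\Hom(A,B)\otimes\ZZ_\ell=\Hom(T_\ell A,T_\ell B)$. So the composites $J\to E\to J$ span $\End(J)[1/p]$, and in particular the identity is a sum of such composites.
\end{proof}

\para\label{structure}For smooth projective varieties, being elementary has strong consequences.

\begin{prop}
Let $X$ be smooth, projective and elementary. Then points {\upshape(1)} and {\upshape(3)} of the main theorem hold for $X$, and $\HH^i(X,\ZZ_\ell)$ is free for all $i$ and all $\ell\neq p$.
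\end{prop}

\begin{proof}
For $j\in\ZZ$, put $M_{2j}=\LL^j$ and $M_{2j+1}=h^1(E)\otimes\LL^j$. By \ref{motives}(d) and \cite[4.3.2 and 5.2.2]{Bo}, the category of elementary objects has a bounded weight structure whose heart consists of the summands of finite sums of the $M_i$. By \ref{motives}(d) again, there is no morphism of positive degree between $h(X)$ and the $M_i$, in either direction. So $h(X)$ lies in the heart, which means that its identity factors through a finite sum of the $M_i$. Expanding this factorization in a basis of $\Lambda$ over $\ZZ[1/p]$ containing $1$, we obtain one with coefficients in $\ZZ[1/p]$.

The dual of $h^1(E)$ is $h^1(E)\otimes\LL^{-1}$, and its only nonzero Chow group is $\CH^1=E(\FF)[1/p]$. Together with \ref{curves} Lemma, this gives $\Hom(M_i,M_{i'})=0$ for $i'>i$. An idempotent endomorphism of $\bigoplus_iM_i^{\oplus m_i}$ is therefore block triangular, hence conjugate to its diagonal part. This proves (1).

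Each $M_i$ has free $\ZZ_\ell$-cohomology, concentrated in degree $i$. Only $h^{2j}(X)$ and $h^{2j-1}(X)$ contribute to $\CH^j(X)[1/p]$. The first contributes a free module of rank $b_{2j}$ which spans $\HH^{2j}(X,\ZZ_\ell(j))$. The second contributes a summand of a power of the divisible torsion group $E(\FF)[1/p]$, whose Tate modules have rank $b_{2j-1}$. This proves (3).
\end{proof}

\para\label{AS}Fix a nontrivial character $\psi:\FF_p\to\Lambda^\times$. For a function $\varphi$ on $X$, let $\pi$ be the $\FF_p$-torsor over $X$ with equation $t^p-t=\varphi$. Let $\mathcal L(\varphi)$ be the $\psi$-isotypic summand of $\pi_!\Lambda$, and put $M(X,\varphi)=a_!\mathcal L(\varphi)$. By \ref{motives}(c), we have
$$\mathcal L(\varphi+\varphi')\simeq\mathcal L(\varphi)\otimes\mathcal L(\varphi'),\qquad\mathcal L(\varphi^p-\varphi)\simeq\Lambda.$$
We write $\varphi\equiv\varphi'$ if $\varphi-\varphi'=h^p-h$ for some function $h$. Translations act trivially on the motive of an affine space, so $M(\mathbb A^1,x)=0$.

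\begin{lem}
Let $X'\subset X\times\mathbb A^d$ be defined, locally on $X$, by equations of degree at most $1$ in the coordinates of $\mathbb A^d$. Let $\varphi$ be a function of degree at most $1$ in these coordinates, which is nonconstant on every nonempty fiber of $X'\to X$. Then $M(X',\varphi)=0$.
\end{lem}

\begin{proof}
After stratifying $X$, we may assume that $X'$ is empty, or that $X'\simeq X\times\mathbb A^{d'}$ with $\varphi$ one of the coordinates. We conclude by \ref{motives}(a).
\end{proof}

\para\label{gauss}A function on $\Ga^d$ is called \textbf{$p$-affine} if it is the sum of an additive polynomial and a constant. It is called \textbf{quadratic} if it is a sum of products of two $p$-affine functions.

\begin{prop}
Let $A\subset\Ga^d$ be the zero locus of a family of $p$-affine functions, and let $Q$ be a quadratic function. Then $M(A,Q)$ is elementary.
\end{prop}

\begin{proof}
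We use induction on $\dim A$, the case where $A$ is finite being clear. Each component of $A$ is a translate of a connected closed subgroup of $\Ga^d$, and such a subgroup is isomorphic to a power of $\Ga$. So we may assume that $A=\Ga\times\Ga^{d-1}$, with coordinates $(x,x')$.

We may replace $x'$ by its image under a power of the Frobenius, and any term $h^p$ of $Q$ by $h$. This brings $Q$ to the form
$$Q=xR(x)+xL(x')+Q'(x'),$$
where $R$ is additive, $L$ is $p$-affine and $Q'$ is quadratic. When $p=2$, we can also arrange that $R$ has no term of degree $1$. If $R=0$, then \ref{AS} Lemma gives $M(A,Q)\sim M(\{L=0\},Q')$, and the induction hypothesis applies.

Otherwise, we complete the square. Write $R(x)=\sum_{i=0}^br_ix^{p^i}$ with $r_b\neq0$. Let $z$ be a new variable and put $y=z^{p^b}$. Then
$$xR(y)+yR(x)\equiv xD(z),\qquad\text{where}\quad D(z)=\sum_{i=0}^b\Big(r_iz^{p^{b+i}}+r_i^{1/p^i}z^{p^{b-i}}\Big).$$
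The additive polynomial $D$ is separable. Hence $A'=\{(z,x')\mid D(z)=L(x')\}$ is a torsor over $\Ga^{d-1}$ under the $p$-group $\ker D$. On $\Ga\times A'$ we have
$$Q\equiv(x+y)R(x+y)+Q'(x')-yR(y).$$
Thus $M(A,Q)$ is a direct summand of $M(\Ga,xR(x))\otimes M(A',Q'-yR(y))$. The second factor is elementary by induction. The first is a summand of the motive of the affine curve $t^p-t=xR(x)$. By a theorem of van der Geer and van der Vlugt \cite{GV}, the smooth completion of this curve is supersingular. So the first factor is elementary by \ref{curves} Lemma.
\end{proof}

\section{Reduction to one variety for each partition}

\para\label{convolution}For an orbit $O\subset\cP_\alpha\times\cP_\gamma$, let $\Lambda_O\in\mathrm{DM}(\cP_\alpha\times\cP_\gamma)$ be the extension by zero of the constant object. Let $\cD(\alpha,\gamma)$ be the category $\langle\Lambda_O\rangle$ generated by all of them. An object $A$ of $\cD(\alpha,\gamma)$ is a successive extension of its restrictions to the orbits, extended by zero, and the term attached to a given orbit $O$ lies in $\langle\Lambda_O\rangle$. Convolution is defined by
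$$A*B=\mathrm{pr}_{13!}(\mathrm{pr}_{12}^*A\otimes\mathrm{pr}_{23}^*B).$$
Its unit $\one$ is the constant object on the diagonal. We write $A^t$ for the object obtained from $A$ by exchanging the two factors.

\begin{lem}
We have $\cD(\alpha,\gamma)*\cD(\gamma,\mu)\subset\cD(\alpha,\mu)$.
\end{lem}

\begin{proof}
Let $\pi$ be any projection $\cB\times\cB\to\cP_\alpha\times\cP_\gamma$. Clearly $\pi^*$ preserves the categories $\cD$. On an orbit, $\pi$ has the form $\mathbf G/\mathbf H\to\mathbf G/\mathbf H'$, where $\mathbf H$ is an intersection of two Borel subgroups and $\mathbf H'$ is an intersection of two parabolic subgroups. A Borel subgroup of $\mathbf H'$ containing $\mathbf H$ factors this map into an affine fibration followed by flag bundles. So $\pi_!$ preserves the categories $\cD$ as well.

Let $O(w)$ be the orbit in $\cB\times\cB$ labelled by $w$. For $s\in\mathbf S$, convolution with the constant object on $\overline{O(s)}$ has the form $\pi^*\pi_!$. Hence convolution with $\Lambda_{O(s)}$ preserves $\cD$. Since $\Lambda_{O(w)}$ is the product of the $\Lambda_{O(s)}$ along a reduced word, the lemma holds for complete flags. In general, $A*B$ is a direct summand of $\pi_!(\pi^*A*\pi^*B)$.
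\end{proof}

For $A\in\cD(\alpha,\Phi\alpha)$, we define $\Tr(A)=a_!(\id,\Phi)^*A\in\mathrm{DM}(\FF)$. Thus $\Tr(\Lambda_O)=M(X(O))$. The \textbf{kernel} of a chain $\underline\alpha$ is the convolution product of the constant objects on the closed orbits of the $\cP_{\alpha^{i-1}}\times\cP_{\alpha^i}$. When the chain is closed, the trace of its kernel is $M(Y(\underline\alpha))$.

For $A\in\cD(\alpha,\gamma)$, put $\Phi A=(\Phi\times\Phi)_!A\in\cD(\Phi\alpha,\Phi\gamma)$. For $B\in\cD(\gamma,\Phi\alpha)$, the universal homeomorphism $(\cF,\cF')\mapsto(\cF',\Phi\cF)$ gives
\begin{equation}\label{cyclic}
\Tr(A*B)\simeq\Tr(B*\Phi A).\tag{$*$}
\end{equation}

\para\label{orbits}Fix a partition $\lambda$ of $n$. Let $\cD_{>\lambda}(\alpha,\gamma)$ be the subcategory generated by the products $\cD(\alpha,\mu)*\cD(\mu,\gamma)$ with $\mu^+\rhd\lambda$. For $A,B\in\cD(\alpha,\gamma)$, we write
$$A\prec B\qquad\text{if}\qquad A\in\langle B,\cD_{>\lambda}(\alpha,\gamma)\rangle.$$
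This relation is transitive, and it is preserved by convolution on either side. The next argument is modelled on the triangular decomposition in \cite{BLM}.

\begin{lem}
Let $\alpha^+=\lambda$ and $A\in\cD(\alpha,\alpha)$. Assume either that $\alpha=\lambda$, or that $A$ is supported on the pairs of flags which differ at most in their $k$-th member, for some $k$. Then $A\prec\one$.
\end{lem}

\begin{proof}
We may take $A=\Lambda_O$, where $O$ is the orbit of a pair of distinct flags $\cF=(V_i)$ and $\cF'=(V_i')$. In the second case, suppose for now that $\alpha_k\geq\alpha_{k+1}$. We use induction on $\sum_i\dim(V_i+V_i')$.

Let $\cF''$ be the flag formed by the spaces $V_i''=V_i+V_i'$, and let $\mu$ be its type. Then $\mu^+\rhd\lambda$. In the first case, this is because $\dim V_i''\geq\lambda_1+\cdots+\lambda_i$ for all $i$, with at least one strict inequality. In the second case, $\mu$ is obtained from $\alpha$ by replacing $(\alpha_k,\alpha_{k+1})$ with $(\alpha_k+j,\alpha_{k+1}-j)$ for some $j>0$. Let $O_1$ and $O_2$ be the orbits of $(\cF,\cF'')$ and $(\cF'',\cF')$. Then $\cD_{>\lambda}(\alpha,\alpha)$ contains
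$$\Lambda_{O_1}*\Lambda_{O_2}=\pi_!\Lambda,\qquad\text{where}\quad\pi:O_1\times_{\cP_\mu}O_2\to\cP_\alpha\times\cP_\alpha.$$

A point $((W_i),(W_i''),(W_i'))$ of the source of $\pi$ satisfies $W_i+W_i'\subset W_i''$. Suppose that equality holds for all $i$. Then for $i\geq j$ we have
$$\dim(W_i+W_j')=\dim(W_i+W_j'')=\dim(V_i+V_j'')=\dim(V_i+V_j'),$$
and similarly for $i\leq j$. So the point lies over $O$. It follows that $\pi$ is an isomorphism over $O$, and that every other orbit in its image has a smaller value of $\sum_i\dim(W_i+W_i')$. These other orbits still satisfy the hypothesis of the lemma. By induction, $\Lambda_O\prec\one$.

If $\alpha_k<\alpha_{k+1}$ in the second case, the dual argument applies, with intersections in place of sums.
\end{proof}

\para\label{swaps}A chain is a \textbf{chain of swaps} of shape $\lambda$ if $(\alpha^0)^+=\lambda$ and each $\alpha^i$ is obtained from $\alpha^{i-1}$ by exchanging two adjacent unequal parts. Any two rearrangements of $\lambda$ are joined by such a chain. The next lemma is a geometric form of the commutation relation between divided powers in quantum $\mathfrak{sl}_2$.

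\begin{lem}
If $C$ is the kernel of a chain of swaps of shape $\lambda$, then $\one\prec C*C^t\prec\one$.
\end{lem}

\begin{proof}
It suffices to treat a single swap $(\alpha,\alpha')$ of two parts $r<s$, in either order. Let $Z=Z(\alpha,\alpha')$. The two flags of a point of $Z$ differ in only one member. In the quotient $W$ of the two neighbouring members, which has dimension $r+s$, they define subspaces $W_r\subset W_s$ of dimensions $r$ and $s$. Both projections $b:Z\to\cP_\alpha$ and $b':Z\to\cP_{\alpha'}$ are Grassmann bundles of relative dimension $\delta=r(s-r)$. We have
$$C*C^t=\pi_!\Lambda,\qquad\text{where}\quad\pi:Z\times_{\cP_{\alpha'}}Z\to\cP_\alpha\times\cP_\alpha.$$
The second case of \ref{orbits} Lemma gives $C*C^t\prec\one$.

The diagonal copy of $Z$ in the source of $\pi$ lies over the diagonal of $\cP_\alpha\times\cP_\alpha$. Its normal bundle is the relative tangent bundle $T_{b'}$. Pullback by $b$ followed by the Gysin map, and restriction to $Z$ followed by pushforward by $b$, define morphisms
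$$\one(-\delta)[-2\delta]\longrightarrow C*C^t\longrightarrow\one(-\delta)[-2\delta].$$
By the self-intersection formula, their composite is the degree of $c_\delta(T_{b'})$ on a fiber of $b$.

If $b$ remembers $W_s$, the fiber is the Grassmannian of the subspaces $W_r\subset W_s$. On it, $T_{b'}=\Hom(W_s/W_r,W/W_s)$ is a sum of $r$ copies of the dual of the tautological quotient bundle. If $b$ remembers $W_r$, the fiber is the Grassmannian of the subspaces $W_s/W_r\subset W/W_r$. On it, $T_{b'}=\Hom(W_r,W_s/W_r)$ is a sum of $r$ copies of the tautological subbundle. In both cases the degree is $\pm1$. So $\one$ is a direct summand of $C*C^t$ up to twist and shift.
\end{proof}

\para\label{reduction}We can now state the reduction.

\begin{prop}
Fix $n$ and $\Phi$. Assume that for every partition $\lambda$ of $n$, some closed chain of swaps of shape $\lambda$ has an elementary chain variety. Then $\Tr(A)$ is elementary for all $\alpha$ and all $A\in\cD(\alpha,\Phi\alpha)$. In particular, all the varieties $X(O)$ and all the chain varieties are elementary.
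\end{prop}

\begin{proof}
We use descending induction on $\lambda=\alpha^+$ for the dominance order. By \eqref{cyclic} and the induction hypothesis, the objects of $\cD_{>\lambda}(\alpha,\Phi\alpha)$ have elementary traces. So if $A\prec B$ and $\Tr(B)$ is elementary, then $\Tr(A)$ is elementary.

Let $C\in\cD(\gamma,\Phi\gamma)$ be the kernel of the given chain of shape $\lambda$. Let $D$ be the kernel of a chain of swaps from $\gamma$ to $\lambda$. By \ref{swaps} Lemma and the first case of \ref{orbits} Lemma, every $B\in\cD(\gamma,\gamma)$ satisfies
$$B\prec D*(D^t*B*D)*D^t\prec D*D^t\prec\one.$$
Hence every $A\in\cD(\gamma,\Phi\gamma)$ satisfies $A\prec(A*C^t)*C\prec C$, and so its trace is elementary.

Finally, let $\alpha$ be any rearrangement of $\lambda$, and let $D'$ be the kernel of a chain of swaps from $\alpha$ to $\gamma$. For $A\in\cD(\alpha,\Phi\alpha)$ we have $A\prec D'*D'^t*A$. By \eqref{cyclic}, the right-hand side has the same trace as $D'^t*A*\Phi D'$, which belongs to $\cD(\gamma,\Phi\gamma)$.
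\end{proof}

\noindent When $\Phi=F^2$, the chain with the single term $\lambda$ is closed and its variety is finite. This gives the following.

\begin{corol}
All the varieties $X(O)$ and all the chain varieties of $\mathrm{GL}_n(q^2)$ are elementary.
\end{corol}

\section{Harish-Chandra restriction and generalized Gelfand-Graev representations}

\para\label{data}From now on $\Phi=F$. Consider a grading $V=\bigoplus_{i\in\ZZ}V(i)$ defined over $\FF_{q^2}$, such that $\beta(V(i),V(j))=0$ for $i+j\neq0$. Let $\mathfrak g(i)$ be the space of endomorphisms of degree $i$. It is stable under $x\mapsto x^*$. Hence the unipotent groups $\mathbf U_k=1+\bigoplus_{i\geq k}\mathfrak g(i)$, for $k\geq1$, are $F$-stable.

A \textbf{datum} consists of such a grading, a group $\mathbf U$ and a homomorphism $\xi:\mathbf U\to\Ga$, of one of the following two kinds.
\begin{enumerate}[topsep=2pt,leftmargin=3.2em]
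\item[(HC)] We have $V=V(-1)\oplus V(0)\oplus V(1)$ with $V(1)\neq0$. The group is $\mathbf U=\mathbf U_1$, and $\xi=0$.
\item[(GG)] The group is $\mathbf U=\mathbf U_2$, and $\xi(1+x)=\tr(fx)$. Here $f\in\mathfrak g(-2)$ satisfies $f^*=-f$, and its Jordan type $\nu$ is a strict partition.
\end{enumerate}
In both cases $\xi\circ F=\xi^q$. So $\theta=\psi\circ\mathrm{tr}_{\FF_q/\FF_p}\circ\xi$ is a character of the $p$-group $U=\mathbf U^F$. The \textbf{idempotent} of the datum is the idempotent $e\in\Lambda[U]$ attached to $\theta$.

\begin{prop}[Dudas-Malle]
The idempotents of all the data generate $\Lambda[G]$ as a two-sided ideal.
\end{prop}

\begin{proof}
Otherwise they all annihilate some simple $\overline{\FF}_\ell[G]$-module $S$, with $\ell\neq p$. The groups $U$ of kind (HC) are the unipotent radicals of the maximal parabolic subgroups of $G$, so $S$ is cuspidal.

Theorem 2.1 of \cite{DM18} states that, for $p$ good and any $\ell\neq p$, a cuspidal module receives a nonzero map from the generalized Gelfand-Graev representation $\Gamma_u$ of some element $u$ of a cuspidal unipotent class. All primes are good for $\mathbf G$, and centralizers of unipotent elements are connected. A class is then cuspidal when it meets no Levi complement of a proper parabolic subgroup of $G$. A class with two Jordan blocks of the same size $a$ meets $\mathrm{GL}_a(q^2)\times\mathrm U_{n-2a}(q)$. So the Jordan type $\nu$ of $u$ is strict.

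By construction (see \cite[\S5]{Ta}), $\Gamma_u$ is induced from a linear character of a $p$-group containing $\mathbf U_2^F$, where the grading is the Dynkin grading of $u$. On $\mathbf U_2^F$, this character is $\theta$ for some $f\in\mathfrak g(-2)$ of Jordan type $\nu$. So $eS\neq0$ for a datum of kind (GG), which is a contradiction.
\end{proof}

\para\label{lang}Fix a datum and a closed chain $\underline\alpha$, and write $Z=Z(\underline\alpha)$ and $Y=Y(\underline\alpha)$. We study $eM(Y)$ through the Lang map, following the method of \cite{Lu76} and \cite{Du}. For a locally closed $\mathbf U$-stable subset $Z'\subset Z$, put
$$\widetilde{Z'}=\{(\cF_0,\ldots,\cF_m,u)\in Z'\times\mathbf U\mid\cF_m=uF(\cF_0)\}.$$

\begin{lem}
We have $eM(Y\cap Z')\sim M(\widetilde{Z'},\xi(u))$.
\end{lem}

\begin{proof}
The map $(g,z)\mapsto(g^{-1}z,g^{-1}F(g))$ from $\mathbf U\times(Y\cap Z')$ to $\widetilde{Z'}$ is the pullback of the Lang covering of $\mathbf U$. So it is a torsor for the diagonal action of $U$. The function $\xi(u)$ pulls back to $\xi(g)^q-\xi(g)=t^p-t$, where $t=\sum_{p^i<q}\xi(g)^{p^i}$. An element $h\in U$ translates $t$ by $\mathrm{tr}_{\FF_q/\FF_p}\xi(h)$. By \ref{motives}(c), $M(\widetilde{Z'},\xi(u))$ is therefore the $\theta$-isotypic summand of $M(\mathbf U)\otimes M(Y\cap Z')$. Finally, $U$ acts trivially on $M(\mathbf U)\sim\Lambda$.
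\end{proof}

\para\label{HC}Let $\mathbb G_m$ act on $V(i)$ with weight $i$. For a flag $\cF$, the limit $\gr\cF=\lim_{t\to0}t\cF$ is a flag of graded subspaces. The map $\gr$ commutes with $F$, and its fibers in $\cP_\alpha$ are the $\mathbf U_1$-orbits.

We partition $Z$ into \textbf{cells} $Z_c^+$, according to the graded dimensions of all the members of $\gr\cF_0,\ldots,\gr\cF_m$. This amounts to fixing the orbit of each $\cF_i$ under the parabolic subgroup with unipotent radical $\mathbf U_1$. So the cells are the successive differences of a filtration of $Z$ by closed $\mathbf U_1$-stable subsets. Thus $eM(Y)$ is a successive extension of the objects $eM(Y\cap Z_c^+)$. Let $Z_c$ be the set of $\mathbb G_m$-fixed points in $Z_c^+$. By \cite{BB}, the map $\gr:Z_c^+\to Z_c$ is an affine fibration.

\begin{prop}
Assume that all the chain varieties of $\mathrm U_{n'}(q)$ are elementary for $n'<n$. If the datum is of kind {\upshape(HC)}, then $eM(Y)$ is elementary.
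\end{prop}

\begin{proof}
Put $Y_c=Y\cap Z_c$. The flags $\cF_m$ and $F(\cF_0)$ lie in the same $\mathbf U_1$-orbit exactly when $\gr\cF_m=F(\gr\cF_0)$. So $\widetilde{Z_c^+}$ projects onto $\gr^{-1}(Y_c)$. The fibers of this projection are cut out in $\mathbf U_1$ by linear equations of constant rank, so it is an affine fibration. By \ref{lang} Lemma, we get $eM(Y\cap Z_c^+)\sim M(Y_c)$.

A point of $Z_c$ consists of three sequences of successively incident flags of prescribed types, one in each of $V(0)$, $V(1)$ and $V(-1)$. The map $F$ preserves the flags in $V(0)$, and it exchanges those in $V(1)$ with those in $V(-1)$. Put $a=\dim V(1)$. If $Y_c$ is not empty, it is the product of a chain variety of $\mathrm U_{n-2a}(q)$ with the variety of pairs of sequences $(\cF_i)$ in $V(1)$ and $(\cF_i')$ in $V(-1)$ such that $\cF_m=F(\cF_0')$ and $\cF_m'=F(\cF_0)$. Sending such a pair to
$$(\cF_0,\ldots,\cF_m,F(\cF_1'),\ldots,F(\cF_m'))$$
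defines a finite universal homeomorphism onto a chain variety of $\mathrm{GL}_a(q^2)$. We conclude by \ref{reduction} Corollary.
\end{proof}

\para\label{GG}We turn to the second kind of datum.

\begin{prop}
Let $\lambda$ be a strict partition, and let $\underline\alpha$ be a closed chain of swaps with $\alpha^0=\lambda$. If the datum is of kind {\upshape(GG)}, then $eM(Y)$ is elementary. It is zero unless $\lambda=\nu'$.
\end{prop}

\begin{proof}
Call a flag \textbf{relevant} if $\xi$ vanishes on its stabilizer in $\mathbf U_2$. This property is invariant under $F$. It is also invariant under $\mathbf U_1$, because $\xi$ is invariant under conjugation by $\mathbf U_1$. So $\cF$ is relevant if and only if $\gr\cF$ is. The algebra $\mathfrak p$ of endomorphisms preserving a graded flag $(V_k)$ is graded. Such a flag is therefore relevant if and only if $\tr(f\mathfrak p)=0$, that is
\begin{equation}\label{relevant}
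fV_k\subset V_{k-1}\quad\text{for all }k.\tag{$**$}
\end{equation}
In particular, the relevance of $\cF_i$ is a closed condition on each cell $Z_c^+$.

\medskip\noindent\emph{Only relevant flags contribute.} Let $Z'\subset Z$ be locally closed and $\mathbf U_2$-stable, with $\cF_m$ nowhere relevant on $Z'$. The condition $uF(\cF_0)=\cF_m$ is linear in $u$. A nonempty fiber of $\widetilde{Z'}\to Z'$ is a coset of the stabilizer of $\cF_m$, so $\xi$ is nonconstant on it. By \ref{lang} Lemma and \ref{AS} Lemma, we get $eM(Y\cap Z')=0$. This holds for any closed chain.

Now consider the part of $Y\cap Z_c^+$ where $\cF_0,\ldots,\cF_{i-1}$ are relevant and $\cF_i$ is not. The rotation of \ref{chains} carries it to a subset of the form just treated, with last flag $F(\cF_i)$. So this part contributes zero. We may therefore replace $Y\cap Z_c^+$ with its closed subset where all the flags are relevant.

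\medskip\noindent\emph{There are few relevant flags.} Suppose that this subset is not empty. Applying \eqref{relevant} to $\gr\cF_0$, we get
$$\lambda_1+\cdots+\lambda_k\leq\dim\ker f^k=\nu_1'+\cdots+\nu_k'$$
for all $k$. By \ref{partitions} Lemma, this forces $\lambda=\nu'$.

For any rearrangement $\alpha$ of $\lambda$, the pairs formed by a flag of type $\alpha$ and an endomorphism satisfying \eqref{relevant} make up a variety of dimension $2\dim\cP_\alpha=n^2-\sum_k\lambda_k^2$. This is also the dimension of the conjugacy class of $f$. Hence only finitely many flags of type $\alpha$ satisfy \eqref{relevant} for our $f$. It thus suffices to show that $eM(Y\cap Z')$ is elementary when $Z'=\gr^{-1}(\overline\cF_0,\ldots,\overline\cF_m)$ is a single fiber of $\gr$. We may assume that $\overline\cF_m=F(\overline\cF_0)$, as otherwise $Y\cap Z'$ is empty.

\medskip\noindent\emph{The remaining term is a Gauss sum.} Let $\mathbf H_i$ be the stabilizer of $\overline\cF_i$ in $\mathbf U_1$. Like $\mathbf U_1$, it is the translate by $1$ of a vector space of matrices. Given a point $(\cF_0,\ldots,\cF_m,u)$ of $\widetilde{Z'}$, we may choose $g_0,\ldots,g_m\in\mathbf U_1$ such that
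$$g_0\overline\cF_0=\cF_0,\qquad g_i(\overline\cF_{i-1},\overline\cF_i)=(\cF_{i-1},\cF_i)\quad\text{for }1\leq i\leq m.$$
Indeed, two incident flags together form a single flag. These choices form a torsor $A\to\widetilde{Z'}$ under the connected unipotent group $\mathbf H_0\times\prod_{i=1}^m(\mathbf H_{i-1}\cap\mathbf H_i)$.

Put $g_{m+1}=uF(g_0)$, and $h_i=g_i^{-1}g_{i+1}\in\mathbf H_i$ for $0\leq i\leq m$. In these coordinates,
$$A=\{(g_0,h_0,\ldots,h_m)\in\mathbf U_1\times\mathbf H_0\times\cdots\times\mathbf H_m\mid u=g_0h_0\cdots h_mg_0^*\in\mathbf U_2\}.$$
The component of degree $1$ of $u$ is the sum of those of its factors. So $A$ is defined by additive equations in the entries of $g_0-1$ and of the $h_i-1$. The component of degree $2$ of $u$ is the sum of those of its factors, plus products of two components of degree $1$. So $\xi(u)$ is a quadratic function. By \ref{gauss} Proposition, $eM(Y\cap Z')\sim M(A,\xi(u))$ is elementary.
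\end{proof}

\begin{rk}
The equality $\lambda=\nu'$ between strict partitions holds only for the staircases $(k,k-1,\ldots,1)$, which label the cuspidal unipotent representations. For $\lambda=(2,1)$, the variety $Y$ is the hermitian curve, and the Gauss sum is that of the function $x^{q+1}$ on the affine line.
\end{rk}

\para\label{elementary}We now assemble the preceding results.

\begin{theo}
For every $n$, all the varieties $X_I(w)$ and all the chain varieties of $\mathrm U_n(q)$ are elementary.
\end{theo}

\begin{proof}
We use induction on $n$, the case $n\leq1$ being trivial. By \ref{reduction} Proposition, it suffices to find, for each partition $\lambda$ of $n$, one closed chain of swaps of shape $\lambda$ whose variety $Y$ is elementary.

Suppose that $\lambda$ has a repeated part $a$. Rearrange it as $(a,\gamma,a)$, and choose a chain of swaps which reverses $\gamma$ and leaves the two outer parts in place. All the flags of a point of $Y$ share their members $W$ and $W'$ of dimensions $a$ and $n-a$. The equation $\cF_m=F(\cF_0)$ gives $W'=W^\perp$ and $W=W'^\perp$. So $W$ is one of the finitely many totally isotropic subspaces defined over $\FF_{q^2}$. Thus $Y$ is a finite disjoint union of chain varieties for the hermitian spaces $W^\perp/W$, and it is elementary by induction.

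Suppose that $\lambda$ is strict, and choose any closed chain of swaps starting at $\lambda$. By \ref{data} Proposition, we can write $1=\sum_ja_je_jb_j$ in $\Lambda[G]$, where the $e_j$ are idempotents of data. Hence $M(Y)$ is a direct summand of $\bigoplus_je_jM(Y)$. Each term is elementary, by \ref{HC} Proposition or by \ref{GG} Proposition.
\end{proof}

\section{The motive and the cohomology of $X_I(\id)$}

\para\label{main}We first prove points (1) to (3) of the main theorem. Recall that the varieties $X_I(\id)$ and the Demazure compactifications are chain varieties.

\begin{theo}
Let $X$ be a chain variety of $\mathrm U_n(q)$, or a closure $\overline{X_I(w)}$ which is smooth. Then points {\upshape(1)}, {\upshape(2)} and {\upshape(3)} of the main theorem hold for $X$.
\end{theo}

\begin{proof}
A closure $\overline{X_I(w)}$ is stratified by varieties $X_I(w')$. So in both cases $X$ is elementary by \ref{elementary} Theorem. Then \ref{structure} Proposition gives everything except the action of $F^2$.

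For unitary groups, Lusztig showed that every eigenvalue of $F^2$ on $\HH_c^\bullet(X_\emptyset(w),\Ql)$ is a power of $-q$ (see \cite[\S3]{Lu78} and \cite[\S4.3]{GM}). The same holds for $X_I(w)$, whose preimage in $\cB$ is a flag bundle over it and a union of varieties $X_\emptyset(w')$. It then holds for chain varieties too, since the proof of \ref{convolution} Lemma applies without change to $\ell$-adic complexes over $\FF_{q^2}$. By purity, the only eigenvalue of $F^2$ on $\HH^i(X,\Ql)$ is $(-q)^i$.

The decomposition (1) is defined over some finite field. After enlarging this field, the Frobenius endomorphism of $E$ is an integer. So a power of $F^2$ is a scalar on $\HH^i(X,\Ql)$. Hence $F^2$ is semisimple and equals $(-q)^i$. The same is true on $\HH^i(X,\ZZ_\ell)$, which is free.
\end{proof}

\begin{rk}
It is necessary to invert $p$ in (1). For $n=4$, $q=3$ and $I=\mathbf S\setminus\{s_1\}$, the variety $X_I(\id)$ is the Fermat quartic surface. If its integral motive were a sum of powers of $\LL$, its N\'eron-Severi lattice would be even and unimodular of signature $(1,21)$. No such lattice exists.
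\end{rk}

\begin{rk}
By \cite{Mu2}, the closed Bruhat-Tits strata at arbitrary parahoric level are smooth, and they are closures of fine Deligne-Lusztig varieties for products of unitary and linear groups. Such a closure is stratified by fine Deligne-Lusztig varieties, and each of these is isomorphic to some $X_J(w)$ (see \cite{GH}). So these strata are elementary as well, and \ref{structure} Proposition applies to them.
\end{rk}

\para\label{hecke}It remains to identify the representations. Let $\mathcal H$ be the Hecke algebra of $\mathfrak S_n$ over $\QQ(v)$, with relations $(T_s+1)(T_s-v^2)=0$. Let $\chi_\lambda$ be its irreducible character labelled by $\lambda$, so that $\chi_{(n)}(T_s)=v^2$. Let $w_0$ be the longest element, of length $N=n(n-1)/2$. Let $c(\lambda)$ be the sum of the contents $j-i$ of the boxes $(i,j)$ of $\lambda$. We put $x_I=\sum_{y\in\mathbf W_I}T_y$ and $\pi_I=\chi_{(n)}(x_I)$.

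\begin{prop}
For every $I\subset\mathbf S$, the cohomology of $X_I(\id)$ is unipotent and
$$\sum_i\big\langle\rho_\lambda,\HH^i(X_I(\id),\Ql)\big\rangle\,v^i=\pm\,v^{-N-c(\lambda)}\,\frac{\chi_\lambda(x_IT_{w_0})}{\pi_{I\cap F(I)}},$$
where the sign is the one which makes the coefficients nonnegative.
\end{prop}

\begin{proof}
Conjugation by $T_{w_0}$ induces $F$ on $\mathcal H$, and the central element $T_{w_0}^2$ acts by $v^{2N+2c(\lambda)}$ in the representation $\lambda$ \cite[9.2.2]{GP}. So we can extend $\chi_\lambda$ to a character $\widetilde\chi_\lambda$ of $\mathcal H\rtimes\langle F\rangle$, by letting $F$ act as $v^{-N-c(\lambda)}T_{w_0}$. The corresponding almost character $R_{\widetilde\chi_\lambda}$ is $\pm\rho_\lambda$ by \cite{LS}. When the Schubert variety of $w$ is smooth, Lusztig's theorem \cite[3.8]{Lu84} reads
$$\sum_i(-v)^i\,\HH^i(\overline{X_\emptyset(w)},\Ql)=\sum_\lambda\widetilde\chi_\lambda\Big(\sum_{y\leq w}T_yF\Big)R_{\widetilde\chi_\lambda}.$$

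We apply it to the longest element $w$ of $\mathbf W_I\mathbf W_{F(I)}$, whose Schubert variety $\mathbf P_I\mathbf P_{F(I)}/\mathbf B$ is smooth. Then $\overline{X_\emptyset(w)}$ is the preimage of $X_I(\id)$ in $\cB$. Its graded cohomology is that of $X_I(\id)$ multiplied by $\pi_I$. On the other side, we have $\sum_{y\leq w}T_y=x_Ix_{F(I)}/\pi_{I\cap F(I)}$ and
$$\chi_\lambda(x_Ix_{F(I)}T_{w_0})=\chi_\lambda(x_IT_{w_0}x_I)=\pi_I\,\chi_\lambda(x_IT_{w_0}).$$
The last expression is a polynomial in $v^2$. So replacing $v$ by $-v$ changes the multiplicity of $\rho_\lambda$ only by a global sign.
\end{proof}

\para\label{fano}Let $I=\mathbf S\setminus\{s_r\}$ with $2r\leq n$. Then $X_I(\id)$ is the variety of $r$-dimensional subspaces $W$ with $W\subset W^\perp$. In other words, it is the Fano variety of $(r-1)$-planes in the hermitian hypersurface of $\mathbb P^{n-1}$. The map $F$ is a $G$-equivariant universal homeomorphism onto the variety attached to $\mathbf S\setminus\{s_{n-r}\}$. So the next statement completes the proof of point (4).

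\begin{prop}
The only representations in $\HH^\bullet(X_I(\id),\Ql)$ are the $\rho_{(n-j,j)}$ with $0\leq j\leq r$. The graded multiplicity of $\rho_{(n-j,j)}$ is $v^{j(n-2r)}\qbin{n-r-j}{r-j}_{v^2}$.
\end{prop}

\begin{proof}
By Young's rule, $x_I$ acts with rank $1$ in the representations $\lambda=(n-j,j)$ with $j\leq r$, and by zero in the others. The shortest element $d$ of $\mathbf W_Iw_0\mathbf W_I$ has length $r^2$. Both $\mathbf W_I\cap d\mathbf W_Id^{-1}$ and $\mathbf W_{I\cap F(I)}$ are Young subgroups with blocks of sizes $r$, $r$ and $n-2r$. Hence
$$x_IT_{w_0}x_I=v^{2N-2r^2}x_IT_dx_I=v^{2N-2r^2}\,\pi_{I\cap F(I)}\,\pi_I\,K,\qquad K=\pi_I^{-1}\sum_{y\in\mathbf W_Id\mathbf W_I}T_y.$$
When $v^2$ is specialized to a prime power, $K$ is the adjacency operator of the Kneser graph over the field with $v^2$ elements. In this graph, two $r$-dimensional subspaces of an $n$-dimensional space are adjacent if their intersection is zero. Its eigenvalue on the component $(n-j,j)$ is known (see \cite{FW} and \cite{LW}) to be
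$$\chi_{(n-j,j)}(K)=(-1)^j\,v^{2r(r-j)+j(j-1)}\qbin{n-r-j}{r-j}_{v^2}.$$
By \ref{hecke} Proposition, the graded multiplicity is $\pm v^{N-c(\lambda)-2r^2}\chi_\lambda(K)$. Since $N-c(\lambda)=j(n-j+1)$, the total exponent of $v$ in front of the binomial coefficient is $j(n-2r)$.
\end{proof}

For $n=2d+1$ and $r=d$, the representation $\rho_{(n-j,j)}$ occurs once in each of the degrees $j,j+2,\ldots,2d-j$. This is the list found in \cite{Mu1}. For $n=6$ and $r=2$, we get
$$\HH^2=\rho_{(6)}\oplus\rho_{(5,1)},\qquad\HH^4=\rho_{(6)}^{\oplus2}\oplus\rho_{(5,1)}\oplus\rho_{(4,2)}.$$
When $q=2$, these spaces have dimensions $1+22=23$ and $2+22+252=276$. They agree with the Betti numbers of the variety of lines on a cubic fourfold.

\end{document}
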